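# Two Voronoi cells in a random planar map: an exact formula and a short proof of the uniform law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guitter showed that the Voronoi cells of two random vertices split the area of a large planar map in a uniformly distributed proportion. We show that the exponential of the relevant generating function is *exactly* uniform in every size. The proof uses one substitution in a three-term linear recurrence. Guitter's theorem follows by an elementary estimate, now in total variation and with a rate.

## 1. Setting and results

### The models

A *labelled two-face map* is a planar map with two distinguished faces $f_1,f_2$ and integer vertex labels differing by at most 1 along each edge. It consists of a cycle, oriented with $f_1$ on its left, and a plane tree on each side of each cycle vertex. Call it *balanced* if the smallest label around each face is 1.

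As in [G], the cells are defined through two published bijections, both of which respect automorphisms.

**(Q) Quadrangulations.** Take a planar quadrangulation with $N$ faces and two distinct vertices $v_1,v_2$ at even distance. Label each vertex $v$ by $\min(d(v,v_1),d(v,v_2))$. In each face, join the two corners that are followed clockwise by a smaller label. The new edges form a balanced two-face map with $N$ edges, and this is a bijection (Miermont [M]). The *Voronoi cells* are the two sides of the cycle. The area of a cell is its number of faces, a face cut by the cycle counting $1/2$.

**(M) General maps.** Join instead the two corners followed clockwise by a larger label, and discard isolated vertices. This is a bijection onto planar maps with $N$ edges and two distinct marked vertices at any distance (Ambjørn–Budd [AB]). The cells are the two sides of the same cycle. The area of a cell is its number of edges, an edge crossed by the cycle counting $1/2$.

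*In both models, cell $j$ has area $\frac12\deg f_j$.* In (Q) this holds because each quadrangle contains exactly one edge of the two-face map. In (M), pair the two new edges drawn in each quadrangle. An edge off the cycle lies in the same cell as its partner. A cycle edge with equal end labels crosses its partner. The partner of an ascending cycle edge lies on its left, and that of a descending one on its right. The cycle has equally many ascents and descents, so the claim follows.

Choose a bi-pointed map of size $N$ with probability proportional to $1/|\mathrm{Aut}|$, or equivalently uniformly among rooted bi-pointed maps. (The unrooted uniform measure gives the same results; see the end of §4.) Let $A_N$ be the area of the second cell. Its law is encoded by
$$F(x,y)=\sum_{\text{balanced maps}}\frac{x^{\deg f_1}\,y^{\deg f_2}}{|\mathrm{Aut}|},$$
which is the series of [G] with $g=x^2$ and $h=y^2$.

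### Previously known results

Chapuy [C] conjectured that $k$ Voronoi cells in a Brownian surface of any genus divide its area uniformly, and proved moment identities supporting this. Guitter [G] obtained the planar two-cell case: in (Q) and (M), $A_N/N$ converges in law to the uniform distribution on $[0,1]$. His derivation passes to a scaling limit and solves a nonlinear PDE by an ansatz with 24 unknown coefficients. It then finds a primitive by a second ansatz and evaluates a contour integral.

The analogous statement for continuum random trees and unicellular maps is proved in [AACFG]. I know of no other proof of Guitter's theorem, though I could not search the literature while writing.

### What is new

Let $C_n$ be the Catalan numbers, and let $m_n=2\cdot3^nC_n/(n+2)=1,2,9,54,\dots$ be Tutte's numbers of rooted planar maps.

**Theorem 1.** *We have $\exp F=1+E$, where*
$$E=\sum_{N\ge1}m_{N-1}\sum_{k=1}^{2N-1}x^{2N-k}y^k .$$

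**Theorem 2.** *In (Q) and (M), the law of $2A_N$ is within total variation distance $O(N^{-1/2})$ of the uniform law on $\{1,\dots,2N-1\}$. In particular, $A_N/N$ converges in law to the uniform distribution on $[0,1]$.*

Sections 2–4 prove these theorems by hand, with no scaling limit or complex analysis. Section 5 deduces the variants with other parity conditions that are also discussed in [G].

As a check on Theorem 1, direct enumeration gives
$$F=xy+\left(2x^3y+\tfrac32x^2y^2+2xy^3\right)+\left(9x^5y+7x^4y^2+\tfrac{22}3x^3y^3+7x^2y^4+9xy^5\right)+\cdots.$$
In $\exp F$ these coefficients become $1$; $2,2,2$; and $9,9,9,9,9$.

## 2. Trees and cycles

This section rederives standard decompositions from [BDG, BG, G]. We work in $\mathbb Q[[x,y]]$ and its fraction field. Convergence of series means that each coefficient is eventually constant.

**Trees.** Let $u_i$ count labelled rooted plane trees with positive labels and root label $i$. A tree with $n\ge0$ edges has weight $x^{2n+1}$, since it contributes $2n+1$ corners to a face when attached to the cycle. Put $u_0=0$, and let $w_i$ be the same series in $y$. Removing the root edge gives $u_i=x+xu_i(u_{i-1}+u_i+u_{i+1})$, so for $i\ge1$,
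$$\frac1{u_i}=\frac1x-u_{i-1}-u_i-u_{i+1},\qquad \frac1{w_i}=\frac1y-w_{i-1}-w_i-w_{i+1}.\tag{1}$$
Let $u=\lim u_i=\sum_n3^nC_nx^{2n+1}$ and $w=\lim w_i$. We use the classical formulas
$$\frac1x=\frac1u+3u,\qquad u_1=u-u^3=\sum_{n\ge0}m_nx^{2n+1}.\tag{2}$$
The first is the limit of (1). For the second, put $I_i=(1+u_iu_{i+1})(1/x-u_i-u_{i+1})$. By (1), both $I_{i-1}$ and $I_i$ equal $(1+u_{i-1}u_i)(1+u_iu_{i+1})/u_i$. Hence $1/x-u_1=I_0=(1+u^2)^2/u$, that is, $u_1=u-u^3$. The coefficient of $x^{2n+1}$ in this series is $3^nC_n-3^{n-1}(C_{n+1}-C_n)=m_n$.

**Cycles.** A *walk* is a nonempty finite sequence of integers with steps in $\{-1,0,1\}$. It is *closed* if its last and first terms also differ by at most 1. Trees with root label $i$ and all labels at least 2 are counted by $u_{i-1}$. Reading the labels around the cycle therefore gives
$$F=\sum_\gamma\frac1{|\gamma|}\Big(\prod_{i\in\gamma}u_i-\prod_{i\in\gamma}u_{i-1}\Big)\Big(\prod_{i\in\gamma}w_i-\prod_{i\in\gamma}w_{i-1}\Big),\tag{3}$$
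where $\gamma$ ranges over closed walks in the positive integers and $|\gamma|$ is the number of terms. Let $H_s$ be the contribution of the walks with minimum $s$.

For $s,t\ge0$, give each term $j$ of a nonnegative walk the weight $u_{s+j}w_{t+j}$. Let $Y_{s,t}$ count nonnegative walks from 0 to 0. A *block* is either a single 0 (a *trivial* block), or a 0 followed by a positive walk from 1 to 1. Sequences of blocks are counted by
$$X_{s,t}=\frac1{1-u_sw_t(1+Y_{s+1,t+1})}.$$
A walk from 0 to 0 is such a sequence followed by a final 0, so
$$Y_{s,t}=u_sw_tX_{s,t}=u_sw_t\,(1+Y_{s,t}+Y_{s,t}Y_{s+1,t+1}).\tag{4}$$
Closed walks with minimum 0, weighted by $1/|\gamma|$, are cycles of blocks and are counted by $\log X_{s,t}$. Expanding (3) gives
$$H_s=\log\frac{X_{s,s}X_{s-1,s-1}}{X_{s,s-1}X_{s-1,s}}.\tag{5}$$
Let $X,Y$ be the limits of $X_{s,t},Y_{s,t}$ as $s,t\to\infty$. Since $X_{s,0}=X_{0,t}=1$, equations (4) and (5) give
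$$e^F=\frac{Y}{uw}\prod_{i\ge1}\frac{X_{i,i}}{X_{i+1,i}}\prod_{i\ge1}\frac{X_{i,i}}{X_{i,i+1}},\qquad Y+\frac1Y=\frac1{uw}-1.\tag{6}$$

## 3. Proof of Theorem 1

We evaluate the products in (6) without computing their factors. Set
$$\psi_i=Y_{1,1}Y_{2,2}\cdots Y_{i,i},\qquad \chi_i=Y_{2,1}Y_{3,2}\cdots Y_{i+1,i},\qquad S_i=\sum_{j\ge i}\psi_j,$$
with $\psi_0=\chi_0=1$. The sums converge because $(xy)^j$ divides $\psi_j$. By (4), for $i\ge1$,
$$\psi_i=u_iw_i(\psi_{i-1}+\psi_i+\psi_{i+1}),\tag{7}$$
$$\chi_i=u_{i+1}w_i(\chi_{i-1}+\chi_i+\chi_{i+1}).\tag{8}$$
A power series solution of (8) is determined, degree by degree, by its term of index 0, since $u_{i+1}w_i$ has no constant term.

**Step 1: a telescoping sum.** Put $e_i=u_i-w_i$ and $\delta=1/y-1/x$. Subtracting the two equations (1) gives
$$\frac{e_i}{u_iw_i}=\delta+e_{i-1}+e_i+e_{i+1}.$$
Multiply by $\psi_i$ and use (7):
$$\delta\psi_i=(e_i\psi_{i-1}-e_{i-1}\psi_i)-(e_{i+1}\psi_i-e_i\psi_{i+1}).$$
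Summing, we obtain
$$\delta S_{i+1}=e_{i+1}\psi_i-e_i\psi_{i+1}\qquad(i\ge0).\tag{9}$$
The case $i=0$, together with (2), gives
$$S_0=1+\frac{u_1-w_1}{1/y-1/x}=1+E.\tag{10}$$

**Step 2: from (7) to (8).** *The sequence $\phi_i=u_{i+1}S_i-w_iS_{i+2}$ satisfies (8).*

Indeed, for $i\ge1$, equations (7) and (1) give
$$\begin{aligned}
\frac{\phi_i}{u_{i+1}w_i}&=\frac{\psi_i}{w_i}+\frac{\psi_{i+1}}{u_{i+1}}+\Big(\frac1{w_i}-\frac1{u_{i+1}}\Big)S_{i+1}\\
&=u_i(S_{i-1}-S_{i+2})+w_{i+1}(S_i-S_{i+3})\\
&\qquad+(\delta+u_i+u_{i+1}+u_{i+2}-w_{i-1}-w_i-w_{i+1})S_{i+1}.
\end{aligned}$$
Subtract
$$\phi_{i-1}+\phi_i+\phi_{i+1}=u_iS_{i-1}+u_{i+1}S_i+u_{i+2}S_{i+1}-w_{i-1}S_{i+1}-w_iS_{i+2}-w_{i+1}S_{i+3}.$$
What remains is $\delta S_{i+1}+e_i\psi_{i+1}-e_{i+1}\psi_i$, which vanishes by (9).

**Step 3: the products.** Since $\phi_0=u_1S_0$, uniqueness gives $\phi_n=u_1S_0\chi_n$. Dividing by $\psi_n$,
$$u_{n+1}\frac{S_n}{\psi_n}-w_n\frac{S_{n+2}}{\psi_n}=u_{n+1}S_0\prod_{i=1}^n\frac{X_{i+1,i}}{X_{i,i}}.$$
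As $n\to\infty$ we have $\psi_{n+j}/\psi_n\to Y^j$, so the left side tends to $(u-wY^2)/(1-Y)$. This evaluates the first product in (6), and exchanging $x$ and $y$ evaluates the second. Thus $e^F=S_0^2/K$, where
$$K=\frac{(u-wY^2)(w-uY^2)}{Y(1-Y)^2}=\frac{uw(Y+1/Y)^2-(u+w)^2}{Y+1/Y-2}=1+\frac{1-u^2-uw-w^2}{1/(uw)-3}.$$
The last equality uses (6). By (2),
$$u_1-w_1=(u-w)(1-u^2-uw-w^2),\qquad \frac1y-\frac1x=(u-w)\Big(\frac1{uw}-3\Big).$$
Comparing with (10) gives $K=S_0$. Hence $e^F=S_0=1+E$. ∎

## 4. Proof of Theorem 2

For a series $G$ whose monomials have even total degree, define
$$[G]_N(z)=12^{-N}\sum_k\big([x^{2N-k}y^k]G\big)z^k,\qquad G^*=\sum_N[G]_N(1).$$
Thus $G^*$ is the value of $G$ at $x=y=12^{-1/2}$. Let $\|P\|$ be the sum of the absolute values of the coefficients of a polynomial $P$. The probability generating function of $2A_N$ is $[F]_N/\|[F]_N\|$. That of the uniform law is
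$$U_N=\frac{z+z^2+\dots+z^{2N-1}}{2N-1}.$$
For $0\le k\le2j<2N$, the polynomial $z^kU_{N-j}$ represents the uniform law on all but $2j$ points of $\{1,\dots,2N-1\}$. By linearity,
$$\|PU_{N-j}-P(1)U_N\|\le\frac{4j}{N}\|P\|\qquad\text{whenever }\deg P\le2j.\tag{11}$$

Since $(2N-1)m_{N-1}=3^{N-1}C_N$, we have $[E]_N=\frac13 4^{-N}C_NU_N$ for $N\ge1$. Hence $E^*=1/3$, and by Stirling's formula
$$N[E]_N=a_NU_N,\qquad a_N=\frac{1+O(1/N)}{3\sqrt{\pi N}}.$$

Put $B=e^{-F}=1/(1+E)$. Because $F$ has nonnegative coefficients, those of $B$ are bounded in absolute value by those of $e^F=1+E$. Therefore $\|[B]_j\|=O(j^{-3/2})$, and $B^*=1/(1+E^*)=3/4$.

Apply $\frac12(x\partial_x+y\partial_y)$ to $F=\log(1+E)$ to get
$$N[F]_N=\sum_{j=0}^{N-1}a_{N-j}\,[B]_j\,U_{N-j}.$$
We estimate this sum in norm.

- The terms with $j>N/2$ contribute $O(N^{-3/2}\sum_{n\le N}a_n)=O(1/N)$.
- For $j\le N/2$ we have $a_{N-j}=a_N(1+O(j/N))$. By (11), replacing the $j$th term by $a_N[B]_j(1)U_N$ costs $O(N^{-3/2}j\|[B]_j\|)$. These errors sum to $O(1/N)$.
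- Finally, $a_N\sum_{j\le N/2}[B]_j(1)=\frac34a_N+O(1/N)$.

Thus $\|N[F]_N-\frac34a_NU_N\|=O(1/N)$, which gives
$$\Big\|\frac{[F]_N}{c_N}-U_N\Big\|=O(N^{-1/2}),\qquad c_N=\frac1{4\sqrt\pi\,N^{3/2}}.\tag{12}$$
Normalizing proves Theorem 2. ∎

*Symmetries.* A two-face map with automorphism group of order $k\ge2$ is determined by $k$ and its quotient, an asymmetric map with $N/k$ edges. By (12) there are $O(12^{N/2})$ such maps. Dropping the weights $1/|\mathrm{Aut}|$ therefore changes the law by an exponentially small amount.

## 5. Other parity conditions

The main theorem is now proved. Guitter also considers two variants, whose encodings are as follows.

- **Quadrangulations with $d(v_1,v_2)\ge3$ odd.** Use the labels $\min(d(v,v_1),d(v,v_2)+1)$. The rule in (Q) is then a bijection onto two-face maps with smallest labels 1 around $f_1$ and 2 around $f_2$ [M]. Cells are defined as before.
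- **General maps with prescribed parity of the distance.** In (M), the distance is odd exactly when some cycle edge has both ends at the minimum label of the cycle [FG]. In our terms, this means that some block is trivial.

**Corollary 3.** *In each of these ensembles, the total variation distance between the law of $2A_N$ and the uniform law on $\{1,\dots,2N-1\}$ tends to 0.*

Adjacent pairs of vertices in a quadrangulation have probability $O(1/N)$. So the corollary and Theorem 2 also cover quadrangulations with no condition on the distance.

We prove the corollary by comparison with $F$. Write $\succeq$ for coefficientwise inequality. The series $u_s$, $Y_{s,t}$, $X_{s,t}$ and $\log X_{s,t}$ increase with their indices. From $u=\sum3^nC_nx^{2n+1}$ and $Y=uw(1+Y+Y^2)$ we get
$$(uw)^*=\tfrac13,\qquad Y^*=1,\qquad X^*=3.$$

Subtracting (1) at $i$ and $i+1$ shows that $u_{i+1}-u_i$ solves (8) when $y=x$. Hence
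$$u_{i+1}-u_i=u_1\chi_i(x,x)=Y_{i+1,i}(x,x)\,(u_i-u_{i-1}).\tag{13}$$
Also $u_i\succeq x^2u_{i+1}$ for $i\ge1$. At $y=x$ we therefore have
$$u_1\succeq x^{2s}u_{s+1}\succeq x^{2s}u_1\chi_s\succeq x^{4s+1}X_{s+1,s}\succeq x^{4s+1}H_s.$$
Consequently, for each fixed $s$,
$$\|[H_s]_N\|\le12^{-N}m_{N+2s}=o(c_N).\tag{14}$$

**Lemma 4.** *Let $G$ and $Q^{(r)}$ be series with nonnegative coefficients and even total degrees. Suppose that $Q^{(r)}\to Q$, that $Q^*<\infty$, and that*
$$G\succeq Q^{(r)}\sum_{s\ge r+2}H_s\qquad\text{for all }r\ge1.$$
*Then $\liminf\|[G]_N\|/c_N\ge Q^*$. If also $\limsup\|[G]_N\|/c_N\le Q^*$, then $D_N=[G]_N/c_N-Q^*U_N$ tends to 0 in norm.*

*Proof.* Fix $J$, and choose $r$ so that $Q^{(r)}$ and $Q$ agree up to degree $2J$. By (11), (12) and (14),
$$\frac{[G]_N}{c_N}\succeq\frac1{c_N}\sum_{j\le J}[Q]_j\Big[\sum_{s\ge r+2}H_s\Big]_{N-j}=\Big(\sum_{j\le J}[Q]_j(1)\Big)U_N+o(1),$$
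where the error is measured in norm. Since $J$ is arbitrary, the negative part $D_N^-$ tends to 0 in norm. Both claims follow from $\|D_N\|=D_N(1)+2\|D_N^-\|$ and $D_N(1)=\|[G]_N\|/c_N-Q^*$. ∎

**Proof of Corollary 3 for quadrangulations.** Lower the cycle labels by 1. The generating function $G$ is then (3) with its first bracket replaced by $\prod u_{i+1}-\prod u_i$. Expand this difference by changing one factor at a time, and apply (13). For $\min\gamma\ge r$ this gives
$$\prod_{i\in\gamma}u_{i+1}-\prod_{i\in\gamma}u_i\succeq Y_{r,r}(x,x)\Big(\prod_{i\in\gamma}u_i-\prod_{i\in\gamma}u_{i-1}\Big).$$
So Lemma 4 applies with $Q=Y(x,x)$ and $Q^*=1$.

A quadrangulation is bipartite with $N+2$ vertices. It therefore has at most $(N+2)^2/2$ ordered pairs at odd distance, and at least $N(N+2)/2$ ordered pairs of distinct vertices at even distance. Thus $\|[G]_N\|\le(1+2/N)\|[F]_N\|$, which is the required upper bound. ∎

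**Proof of Corollary 3 for general maps.** Write $F=F^{\rm even}+F^{\rm odd}$, and split each $H_s$ likewise. Nontrivial blocks are counted by
$$Z_{s,t}=u_sw_t\,u_{s+1}w_{t+1}X_{s+1,t+1}.$$
For an array $V$, put $\square_sV=V_{s,s}-V_{s-1,s}-V_{s,s-1}+V_{s-1,s-1}$. For $s\ge2$, the series $\square_sZ$ counts nontrivial blocks based at label $s$, together with their trees, in which label 1 occurs on both sides. Keeping only those where the trees at the first and last vertex avoid label 1, we get
$$\square_sZ\succeq u_{s-1}w_{s-1}u_sw_s\,\square_{s+1}X.$$
Write $X_{s+1,s}=X_{s,s}e^\alpha$ and $X_{s,s+1}=X_{s,s}e^\beta$, where $\alpha,\beta\succeq0$. By (5),
$$\square_{s+1}X=X_{s,s}\Big((e^\alpha-1)(e^\beta-1)+e^{\alpha+\beta}(e^{H_{s+1}}-1)\Big)\succeq X_{s,s}H_{s+1}.$$
Hence $\square_sZ\succeq Z_{s-1,s-1}H_{s+1}$.

Among the maps counted by $H_s$, keep those in which a single nontrivial block carries all the labels 1. The other blocks form a sequence avoiding label 1, and the distance is even exactly when this sequence has no trivial block. With $r=s-1$, it follows that
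$$H_s^{\rm even}\succeq\frac{Z_{r,r}}{1-Z_{r,r}}\,H_{s+1},\qquad H_s^{\rm odd}\succeq Z_{r,r}\Big(X_{r,r}-\frac1{1-Z_{r,r}}\Big)H_{s+1}.$$
Both prefactors increase with $r$, since the bracket counts sequences containing a trivial block. Summing over $s$ gives the hypothesis of Lemma 4 for each parity.

The limit $Z=(uw)^2X$ has $Z^*=1/3$, so $Q^*=1/2$ in both cases. Finally, $\|[F^{\rm even}]_N\|+\|[F^{\rm odd}]_N\|\sim c_N$ by (12). The lower bound of Lemma 4 for each parity therefore supplies the upper bound for the other. ∎
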